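# The support theorem for Hilbert schemes of planar curves, one point at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Migliorini–Shende support theorem under its original hypotheses. We replace the relative Hilbert scheme by the fibre power of the family of curves, and push forward the intersection complex of the fibre power one factor at a time. No new support appears at any step, because the smooth locus of an integral curve is connected. The proof uses no versal deformations, no reduction to nodal curves, no weight computations, and no form of Ngô's support theorem.

## 1. Introduction

We work over $\mathbb C$, and varieties are irreducible. A *family of integral curves* is a flat projective morphism $\pi:\mathcal C\to B$ to a variety whose fibres are integral curves. We write $\mathcal C^n$ for the $n$-th fibre power over $B$, $\mathcal C^{(n)}=\mathcal C^n/\mathfrak S_n$ for the symmetric power, and $\pi^{[n]}:\mathcal C^{[n]}\to B$ for the relative Hilbert scheme of $n$ points.

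For a local system $L$ on a smooth dense open subset of a variety $Y$, we normalize the intersection complex $\mathrm{IC}_Y(L)$ so that it restricts to $L$ **in degree zero**. We put $\mathrm{IC}_Y=\mathrm{IC}_Y(\mathbb C)$.

**Theorem 1** (Migliorini–Shende [MS, Theorem 1]). *Let $\pi:\mathcal C\to B$ be a family of integral locally planar curves over a smooth variety, and let $\widetilde\pi$ be its restriction to the locus of smooth fibres. Fix $d\ge1$. If $\mathcal C^{[d]}$ is smooth, then*
$$
R\pi^{[d]}_*\mathbb C\;\cong\;\bigoplus_{j=0}^{2d}\mathrm{IC}_B\big(R^j\widetilde\pi^{[d]}_*\mathbb C\big)[-j].
$$

Shifting by $d+\dim B$ gives the formula as written in [MS]. The case $d=0$ is trivial. Smoothness is assumed only for the given $d$, and the family need not be versal.

### Previous proofs

Migliorini and Shende give two proofs. Both use versal deformations, the smoothness criteria of [FGvS, S], the density of nodal curves in the Severi strata [T, DH], an estimate for restricting intersection complexes to subfamilies, and weight polynomials. The first ends with a functional equation in the Grothendieck ring of varieties. The second ends with a Picard–Lefschetz computation for nodal curves. The theory of higher discriminants [MS2, MSV] streamlines the reduction to nodal curves, but it retains the deformation theory and the nodal computation.

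Maulik and Yun [MY] give an independent proof, valid in any characteristic, under stronger hypotheses. They assume that $\mathcal C^{[n]}$ is smooth for all $n\le 2g-1$, where $g$ is the arithmetic genus, and that curves of cogenus $\delta$ occur in codimension at least $\delta$. They show that a Hilbert–Chow map is small, apply Ngô's support theorem [N] for large $n$, and then descend in $n$ using cohomological correspondences.

Rennemo [R] obtains the resulting formula for the homology of the Hilbert schemes of a single curve from a Weyl algebra action. Zhao [Z] combines related operators with wall-crossing and earlier support theorems to treat all curve classes on $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$. See [Sh] for a recent survey.

### What is new

Say that a complex on $B$ has *full support* if it is a direct sum of shifts of complexes $\mathrm{IC}_B(M)$ with $M$ irreducible. The new ingredient is the following statement, which needs neither planarity nor smoothness of the base or total space.

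**Theorem 2.** *Let $\mathcal C\to B$ be any family of integral curves with smooth general fibre. For every $n$, the direct images on $B$ of $\mathrm{IC}_{\mathcal C^n}$ and of $\mathrm{IC}_{\mathcal C^{(n)}}$ have full support.*

Its proof (§3) iterates one lemma about maps of relative dimension one. That lemma replaces both Ngô's theorem and the correspondences in [MY]. Its duality step is the one behind the Goresky–MacPherson inequality [N, §7.3]. This inequality is weak when the fibres have large dimension, but it suffices when they are curves.

Theorem 1 follows from Theorem 2 once the Hilbert–Chow map $\mathcal C^{[d]}\to\mathcal C^{(d)}$ is known to be small. The idea of using smallness, and the fibre bound in Lemma 4, come from [MY]. We prove smallness in §4 assuming only that $\mathcal C^{[d]}$ is smooth. The codimension estimate this requires is assumed in [MY] and derived from deformation theory in [MS]. Here it comes from computing a single tangent space.

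No result of [MS] or [MY] is used.

## 2. Standard facts

Besides basic commutative algebra and the Picard group of a singular curve, we use the following. For (A)–(C), see [GM, BBD].

**(A)** For $j>0$, the support of $\mathcal H^j(\mathrm{IC}_Y(L))$ has codimension greater than $j$ in $Y$. The Verdier dual of $\mathrm{IC}_Y(L)$ is $\mathrm{IC}_Y(L^\vee)[2\dim Y]$.

**(B)** If $f:X\to Y$ is smooth, then $f^*\mathrm{IC}_Y(L)=\mathrm{IC}_X(f^*L)$. If $f$ is finite and surjective, then $\mathrm{IC}_Y$ is a direct summand of $f_*\mathrm{IC}_X$.

**(C)** Let $\rho:X\to Y$ be proper and birational, with $X$ smooth. Suppose that $\rho$ is *small*: for each $r\geq1$, the locus $\{y:\dim\rho^{-1}(y)\ge r\}$ has codimension greater than $2r$. Then $R\rho_*\mathbb C=\mathrm{IC}_Y$.

**(D)** *Decomposition theorem* [BBD, 6.2.5]. Call a local system *geometric* if it is a direct summand of $R^kg_*\mathbb C$ for a smooth projective morphism $g$. If $f:X\to Y$ is proper and $L$ is geometric, then $Rf_*\mathrm{IC}_X(L)$ is a finite direct sum of complexes $\mathrm{IC}_Z(M)[-a]$, where $Z\subset Y$ is a closed subvariety and $M$ is irreducible. These summands are unique up to isomorphism and order.

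**(E)** Let $C$ be an integral locally planar projective curve of arithmetic genus $g$. Then $C^{[d]}$ is irreducible of dimension $d$. The compactified Jacobian, which parametrizes rank one torsion-free sheaves of a fixed degree, has dimension $g$ [AIK, BGS].

**(F)** *Generic smoothness* [H, III.10.6]. For a morphism of varieties, the closure of the image of the locus where the differential has rank at most $s$ has dimension at most $s$.

## 3. Forgetting one point at a time

**Lemma 3.** *Let $f:X\to Y$ be a family of integral curves that is smooth over a smooth dense open set $Y^\circ\subset Y$. Let $L$ be a self-dual geometric local system on $Y^\circ$, and put $V=(R^1f_*\mathbb C)|_{Y^\circ}$. Then*
$$
Rf_*\mathrm{IC}_X(f^*L)\;\cong\;\mathrm{IC}_Y(L)\,\oplus\,\mathrm{IC}_Y(L\otimes V)[-1]\,\oplus\,\mathrm{IC}_Y(L)[-2].
$$

*Proof.* Put $P=\mathrm{IC}_X(f^*L)$ and $Q=\mathrm{IC}_Y(L)$. Decompose $Rf_*P$ by (D). Restriction to $Y^\circ$ shows that the summands with support $Y$ add up to the right-hand side. In particular, $Q[-2]$ is a summand.

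Suppose there is also a summand $\mathrm{IC}_Z(M)[-a]$ with $Z$ of codimension $c\ge1$. Since $f$ is proper and $L$ is self-dual, $Rf_*P[\dim X]$ is Verdier self-dual. As $\dim X=\dim Z+c+1$, the complex $\mathrm{IC}_Z(M^\vee)[-(2c+2-a)]$ is then a summand too. We may therefore assume that
$$a\ge c+1.$$

Let $y$ be a general point of $Z$. By proper base change, $H^a(X_y,P)$ contains $\mathcal H^{a-2}(Q)_y\oplus M_y$. Thus
$$
\dim H^a(X_y,P)>\dim\mathcal H^{a-2}(Q)_y. \tag{1}
$$

Because $y$ is general, (A) gives two vanishing statements.

* (i) $\mathcal H^j(Q)_y=0$ for $j\ge c$.
* (ii) $\mathcal H^a(P)$ vanishes on $X_y$. Indeed, its support has dimension less than $\dim X-a\le\dim Z$, so the image of this support misses $y$.

Let $U$ be the smooth locus of the curve $X_y$. Its complement is finite, so there is an exact sequence
$$
H^a_c(U,P)\longrightarrow H^a(X_y,P)\longrightarrow\bigoplus_{x\in X_y\setminus U}\mathcal H^a(P)_x .
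$$
The last term is zero by (ii), so the first map is surjective.

The morphism $f$ is smooth at the points of $U$. By (B), $P|_U$ is the constant complex with stalk $Q_y$. Hence
$$
H^a_c(U,P)=\bigoplus_{i=0}^2H^i_c(U,\mathbb C)\otimes\mathcal H^{a-i}(Q)_y .
$$
The terms with $i\le1$ vanish by (i). Since $X_y$ is irreducible, $U$ is connected and $H^2_c(U,\mathbb C)=\mathbb C$. So $H^a(X_y,P)$ is a quotient of $\mathcal H^{a-2}(Q)_y$, contradicting (1). ∎

*Proof of Theorem 2.* Choose a smooth dense open subset of $B$ over which $\pi$ is smooth, and let $V$ be the local system $R^1\pi_*\mathbb C$ on it. Each $V^{\otimes k}$ is self-dual by Poincaré duality and geometric by the Künneth formula. The same holds for its pullbacks.

The map $f:\mathcal C^n\to\mathcal C^{n-1}$ forgetting the last point is a base change of $\pi$. By induction, each $\mathcal C^n$ is a variety and each $f$ is a family of integral curves. Let $p_n:\mathcal C^n\to B$ be the projection, and put
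$$P_{n,k}=\mathrm{IC}_{\mathcal C^n}(p_n^*V^{\otimes k}).$$
Lemma 3 gives
$$
Rf_*P_{n,k}\;\cong\;P_{n-1,k}\oplus P_{n-1,k+1}[-1]\oplus P_{n-1,k}[-2].
$$

Apply this $n$ times, starting from $P_{n,0}=\mathrm{IC}_{\mathcal C^n}$. It follows that $Rp_{n*}\mathrm{IC}_{\mathcal C^n}$ is a direct sum of shifts of the complexes $P_{0,k}=\mathrm{IC}_B(V^{\otimes k})$, so it has full support.

The map $\mathcal C^n\to\mathcal C^{(n)}$ is finite and surjective. By (B), the direct image of $\mathrm{IC}_{\mathcal C^{(n)}}$ on $B$ is a direct summand of $Rp_{n*}\mathrm{IC}_{\mathcal C^n}$. By (D), it too has full support. ∎

## 4. The Hilbert–Chow map is small

In the next two lemmas, $C$ is an integral locally planar projective curve of arithmetic genus $g$, with structure sheaf $\mathcal O$ and normalization $\nu:\overline C\to C$. Its *cogenus* $\delta=\delta(C)$ is the length of $\nu_*\mathcal O_{\overline C}/\mathcal O$.

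The group $\mathrm{Pic}^0(C)$ has dimension $g$, and the fibres of $\nu^*:\mathrm{Pic}^0(C)\to\mathrm{Pic}^0(\overline C)$ have dimension $\delta$. We regard points of $C^{[d]}$ as ideal sheaves $I\subset\mathcal O$.

**Lemma 4.** *Every fibre $F$ of the Hilbert–Chow map $C^{[d]}\to C^{(d)}$ has dimension at most $\delta$.*

*Proof.* For $I\in F$, write $I\cdot\mathcal O_{\overline C}=\mathcal O_{\overline C}(-D)$. The subschemes in $F$ have a common support, and each $I$ contains the $d$-th power of the ideal of that finite set. So only finitely many divisors $D$ occur. They partition $F$ into locally closed subsets $F_D$.

Consider the morphism to the compactified Jacobian of degree $-d$ given by
$$
F_D\times\mathrm{Pic}^0(C)\longrightarrow\overline J,\qquad (I,N)\longmapsto I\otimes N .
$$
We claim that its fibres have dimension at most $\delta$.

Modulo torsion, $\nu^*(I\otimes N)$ is $(\nu^*N)(-D)$. So the isomorphism class of $I\otimes N$ determines $\nu^*N$, which confines $N$ to a set of dimension $\delta$. Once $N$ is also fixed, $I$ is determined up to isomorphism. An isomorphism between two members of $F_D$ is multiplication by a rational function that maps $\mathcal O_{\overline C}(-D)$ onto itself. Such a function is constant, so $I$ itself is determined. This proves the claim.

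By (E), it follows that $\dim F_D+g\le\dim\overline J+\delta=g+\delta$. ∎

The next proof uses conductors and square presentation matrices, as do the smoothness criteria in [FGvS].

**Lemma 5.** *For $0\le r\le\min(d,\delta)$, the scheme $C^{[d]}$ has a point whose Zariski tangent space has dimension $d+r$.*

*Proof.* Choose a chain of ideals of $\nu_*\mathcal O_{\overline C}$ that descends from the unit ideal to the conductor, with successive quotients of length one. Adding $\mathcal O$ to each term gives a chain of sheaves of rings from $\nu_*\mathcal O_{\overline C}$ down to $\mathcal O$, with successive quotients of length at most one. So one of these rings, say $A$, satisfies $\operatorname{length}(A/\mathcal O)=r$.

Let $I=\mathcal Hom(A,\mathcal O)\subset\mathcal O$ be the conductor of $A$. It is an ideal of $A$ as well, so $IA=I$. Since $C$ is Gorenstein, $\mathcal Hom(-,\mathcal O)$ is an involution on fractional ideals that preserves lengths of quotients. Therefore
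$$
\mathcal Hom(I,\mathcal O)=A,\qquad \operatorname{length}(\mathcal O/I)=r,\qquad \operatorname{length}(A/I)=2r .
$$

The tangent space of $C^{[r]}$ at $I$ is $\operatorname{Hom}(I,\mathcal O/I)$. We show that its dimension is the length of $A/I$. This can be checked in the completed local ring at each point, so write $\mathcal O=R/(h)$ with $R=\mathbb C[[x,y]]$.

The $R$-module $I$ is torsion and has depth one. By the Auslander–Buchsbaum formula, it has a resolution
$$0\to R^m\to R^m\to I\to0 .$$
Hence $\operatorname{Hom}_R(I,\mathcal O/I)$ and $\operatorname{Ext}^1_R(I,R)\otimes_R\mathcal O/I$ are the kernel and cokernel of one endomorphism of the finite-dimensional space $(\mathcal O/I)^m$. In particular, they have the same dimension.

Now apply $\operatorname{Hom}_R(I,-)$ to $0\to R\xrightarrow{h}R\to\mathcal O\to0$. Since $hI=0$, this gives $\operatorname{Ext}^1_R(I,R)\cong\operatorname{Hom}(I,\mathcal O)=A$. The cokernel above is therefore $A/IA=A/I$, as required.

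Thus $\dim T_IC^{[r]}=2r$. Add $d-r$ distinct smooth points of $C$ to the subscheme defined by $I$. The resulting point of $C^{[d]}$ has a tangent space of dimension $2r+(d-r)=d+r$. ∎

**Proposition 6.** *Under the hypotheses of Theorem 1, the general fibre of $\pi$ is smooth, and the Hilbert–Chow map $\rho:\mathcal C^{[d]}\to\mathcal C^{(d)}$ is proper, birational and small.*

*Proof.* The map $\pi^{[d]}$ is proper, and by (E) its fibres are irreducible of dimension $d$. So $\mathcal C^{[d]}$ is irreducible of dimension $\dim B+d$. The map $\rho$ is proper. It is bijective over the dense open set of cycles consisting of $d$ distinct points, so it is birational.

For $1\le r\le d$, let $B_r=\{b\in B:\delta(\mathcal C_b)\ge r\}$. If $b\in B_r$, Lemma 5 gives a point over $b$ at which the kernel of the differential of $\pi^{[d]}$ has dimension $d+r$. Since $\mathcal C^{[d]}$ is smooth, the differential has rank $\dim B-r$ there. By (F),
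$$
\dim\overline{B_r}\le\dim B-r. \tag{2}
$$
The case $r=1$ shows that the general fibre of $\pi$ is smooth.

Let $Y_r\subset\mathcal C^{(d)}$ be the closed set over which the fibres of $\rho$ have dimension at least $r\geq 1$. Suppose it is nonempty, so that $r\le d$. By Lemma 4, $\rho^{-1}(Y_r)$ lies over $B_r$. It contains no reduced subscheme, so it meets each irreducible fibre $\mathcal C_b^{[d]}$ in dimension at most $d-1$. Together with (2), this gives
$$
\dim Y_r+r\;\le\;\dim\rho^{-1}(Y_r)\;\le\;(\dim B-r)+(d-1).
$$
Hence $Y_r$ has codimension at least $2r+1$ in $\mathcal C^{(d)}$. ∎

## 5. Proof of Theorem 1

By Proposition 6 and (C), we have $R\rho_*\mathbb C=\mathrm{IC}_{\mathcal C^{(d)}}$. So $R\pi^{[d]}_*\mathbb C$ is the direct image of $\mathrm{IC}_{\mathcal C^{(d)}}$ on $B$. By Theorem 2, it has the form $\bigoplus_j\mathrm{IC}_B(M_j)[-j]$. Restricting to the locus of smooth curves identifies $M_j$ with $R^j\widetilde\pi^{[d]}_*\mathbb C$. ∎

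**Remarks on the hypotheses.**

1. Nothing is lost in Theorem 1 by assuming that $\pi$ is projective rather than proper. Consider a subscheme consisting of a point $x\in\mathcal C$ and $d-1$ other distinct smooth points of its fibre. Near this subscheme, $\mathcal C^{[d]}$ is étale locally the product of $(\mathcal C,x)$ with $\mathbb A^{d-1}$. So $\mathcal C$ is smooth. The closure of a closed point of the generic fibre is then a Cartier divisor. Its line bundle has positive degree on every fibre, and the fibres are integral, so it is relatively ample.

2. The same proof applies to a projective family over a complex manifold. The local systems $V^{\otimes k}$ underlie polarizable variations of Hodge structure, so Saito's decomposition theorem for projective morphisms [Sa] replaces (D), with locally finite sums. The rank theorem replaces (F). Lemmas 4 and 5 concern a single curve and are unchanged.
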